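# On the stringy $E$-polynomials of character varieties of non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove topological mirror symmetry for generic character varieties of non-orientable surfaces with a regular puncture, for every pair of Langlands dual semisimple groups. The mirror is obtained by passing to the dual group and twisting by the Chevalley involution along the orientation-reversing loops. Without this twist the statement is false for $\mathrm{SL}_3$.

The proof counts points over finite fields. It expresses the stringy $E$-polynomial as an integral of Hecke algebra traces over the product of a maximal torus and its dual.

The formula also gives numbers of connected components and Euler characteristics.

## 1. Introduction

This paper determines the form that topological mirror symmetry takes on a non-orientable surface, and proves it.

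Let $G$ be a connected complex semisimple group of rank $\ell\ge1$. Fix a maximal torus $T$, with character and cocharacter lattices $X$ and $Y$, roots $R\supset R^+$ and Weyl group $W$. The automorphism group $A$ of the root datum is finite and contains $-1$. Identify $A/W$ with the group of pinned automorphisms, and write $G_D$ for the component of $G^+=G\rtimes A/W$ over $D\in A/W$. The coset $-W$ is the class of the Chevalley involution, which for $\mathrm{SL}_n$ is inverse transpose.

Take a connected sum of $r\ge1$ real projective planes with $k\ge1$ punctures, and fix:

- cosets $D=(D_1,\dots,D_r)$ with $D_1^2\cdots D_r^2=W$;
- sets of simple roots $J_1,\dots,J_k$, with $J_k=\varnothing$;
- elements $\xi_j\in T$ whose centralizers in $G$ are the standard Levi subgroups $L_{J_j}$, with conjugacy classes $C_j$;
- a weight $\beta\in X$.

Put
$$V=\Big\{(a,c)\in\prod_{i\le r}G_{D_i}\times\prod_{j<k}C_j\ :\ a_1^2\cdots a_r^2\,c_1\cdots c_{k-1}\,\xi_k=1\Big\}.$$
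The torus $T$ acts by conjugation, and $[V/T]$ is the stack of $D$-twisted local systems with local monodromies in the $C_j$. Ordinary local systems have all $D_i=W$.

Let $V^\beta$ consist of the points $x$ such that $\langle\beta,\lambda\rangle\ge0$ for every $\lambda\in Y$ for which $\lim_{s\to0}\lambda(s)x$ exists. Our character varieties are
$$\mathcal M(G,D)=[V^\beta/T].$$
We always take $(\xi,\beta)$ generic (Definition 2.2). Then $\mathcal M(G,D)$ is an orbifold of dimension
$$d=2\delta+(r-2)\ell,\qquad \delta=(r-1)|R^+|+\tfrac12\sum_{j<k}\dim C_j .$$

Its stringy $E$-polynomial [BD] is
$$E_{st}(\mathcal M)=\sum_{t\in T}\sum_{Z}(uv)^{\operatorname{age}(t,Z)}E(Z/T;u,v).$$
Here $Z$ runs over the components of the fixed locus of $t$ in $V^\beta$, and $E$ is the compactly supported Hodge–Deligne polynomial. If $t$ has eigenvalues $e^{2\pi i\gamma}$, with $0\le\gamma<1$, on the tangent space of $V$ at a point of $Z$, the age is the sum of the $\gamma$.

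The dual group $G^\vee$, with maximal torus $T^\vee$, has the same groups $W\subset A$. We use the same sets $J_j$ for it, and any generic parameters.

**Theorem 1.1.** *With $-D=(-D_1,\dots,-D_r)$,*
$$E_{st}(\mathcal M(G,D))=E_{st}(\mathcal M(G^\vee,-D)).$$

This follows from a formula for both sides.

**Theorem 1.2.** *The stringy $E$-polynomial depends only on $q=uv$, and*
$$E_{st}(\mathcal M(G,D))=q^{\delta}(q-1)^{(r-2)\ell}\int_{T\times T^\vee}F(t,\theta)\,d\chi .\tag{1.1}$$

*Remark.* The integral is taken against the Euler characteristic, so it is a finite sum. The function $F$ is the Hecke algebra trace (2.2).

**Corollary 1.3.** *Write $E(q)$ for the polynomial (1.1).*

1. *$E(q)=(-q)^dE(1/q)$.*
2. *If $r\ge2$, the number of components of $\mathcal M(G,D)$ is the number of central elements of $G^\vee$ inverted by every $D_i$.*
3. *$E(1)=0$ for $r\geq3$. For $r=2$,*
$$E(1)=\prod_{j<k}|W/W_{J_j}|\sum_{w_i\in D_i,\ w_1^2w_2^2=1}\chi\big(T^{w_1,w_2}\big)\,\chi\big((T^\vee)^{-w_1,-w_2}\big).$$

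The sign in Theorem 1.1 cannot be omitted.

**Corollary 1.4.** *For ordinary local systems with $k=1$ and $r\ge2$,*
$$E_{st}(\mathcal M(\mathrm{SL}_3))-3E_{st}(\mathcal M(\mathrm{PGL}_3))=12(3^{r-1}-1)\,q^{3(r-1)}(q-1)^{2(r-2)},$$
*and the two polynomials are not proportional.*

On orientable surfaces, topological mirror symmetry for $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ was conjectured by Hausel and Thaddeus [HT] and proved for Higgs bundles in [GWZ]. The version for character varieties is [Ha, Conjecture 3.3]. On non-orientable surfaces, Wu [Wu] tested electric–magnetic duality on fluxes and branes. In abelian gauge theory, duality is known to combine orientation reversal with charge conjugation [Met]. We know of no earlier mirror theorem for $E$-polynomials on these surfaces.

Their $E$-polynomials were computed for $\mathrm{SL}_2$ and $\mathrm{GL}_2$ in [BH], and for $\mathrm{GL}_n$ by Letellier and Rodriguez-Villegas [LRV]; see [BW] for real curves. The paper [LRV] treats ordinary local systems and those twisted by inverse transpose as separate cases, and leaves open how to impose genericity on the first kind. The difficulty is that reducible solutions exist for all eigenvalues. In our setting the weight $\beta$, a stability parameter as in [Si, Ki], supplies the missing condition. Theorem 1.1 then says that duality exchanges the two kinds.

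The counting method is that of [HRV]. Sorting characters by their stabilizers and applying Möbius inversion is a technique of [HRV, Mer]. A regular puncture is used in [KNP] to reduce to principal series, and in [Mel] to apply the Bruhat decomposition. Our proof needs such a puncture, and it does not compare individual mixed Hodge numbers.

Section 2 contains the preliminaries and Section 3 the geometry. Section 4 works out $\mathrm{SL}_2$. Section 5 carries out the count and proves the statements above. Four calculations are postponed to Section 6.

## 2. Preliminaries

### 2.1. Combinatorics

**Definition 2.1.** A subgroup of $T$ is *special* if it is $T$ or an intersection of subgroups $\ker\alpha$ ($\alpha\in R$) and $T^w$ ($w\in A$). These form a finite set $\mathcal S$. The smallest one containing $t$ is written $\langle t\rangle$. The same definition for $T^\vee$ gives $\mathcal S^\vee$.

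For $S\subset T$, let $R_S$ be the set of roots trivial on $S$. Let $W_S$ be its reflection group and $A_S$ the pointwise stabilizer of $S$ in $A$. For $\theta\in T^\vee$ put $R_\theta=\{\alpha\in R:\alpha^\vee(\theta)=1\}$.

For $S'\in\mathcal S^\vee$, the elements of $Y$ that are trivial on $S'$ are cocharacters of $T$. Their images generate a subtorus $T(S')$, which is proper exactly when $S'$ is infinite.

**Definition 2.2.** The pair $(\xi,\beta)$ is *generic* if:

- **(G1)** $\beta$ is nontrivial on the identity component of every infinite $S\in\mathcal S$;
- **(G2)** $\big(x_1(\xi_1)\cdots x_{k-1}(\xi_{k-1})\,\xi_k\big)^2\notin T(S')$ for all $x_j\in W$ and all infinite $S'\in\mathcal S^\vee$.

These conditions exclude finitely many proper subspaces for $\beta$, and a proper closed subset for $\xi_k$.

By Möbius inversion in $\mathcal S$, a function $g(t)$ that depends only on $\langle t\rangle$ has the form $\sum_S g_S\mathbf 1_S$. An infinite closed subgroup of a torus has Euler characteristic zero. Hence
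$$\int_T g\,d\chi=\sum_{S\text{ finite}}g_S\,|S|,\tag{2.1}$$
and likewise on $T^\vee$.

**Lemma 2.3.** *Let $K_i$ be finitely many closed rational polyhedral cones in $Y_{\mathbb R}$, with $\sum g_i\mathbf 1_{K_i}=0$ on $Y$. Then $\sum g_i=0$, where the sum is over the $i$ such that $\beta$ takes a negative value on $K_i$.*

*Proof.* By rationality the relation holds on $Y_{\mathbb R}$. There is a linear functional on the span of the indicator functions of closed convex sets that takes the value $1$ on each nonempty one [Ba, I.7]. Apply it on the hyperplane $\beta=-1$. ∎

### 2.2. Hecke algebras

A *subsystem* is a subset $\Psi\subset R$ stable under the reflections in its own roots. The positive system $\Psi^+=\Psi\cap R^+$ makes its reflection group $W_\Psi$ a Coxeter group. Its Hecke algebra over $\mathbb Z[z]$ has the usual basis $h_y$, normalized by $h_s^2=1+zh_s$. We will put $z=q^{1/2}-q^{-1/2}$.

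We join these algebras into a category whose objects are the subsystems. Each $w\in A$ is uniquely a product $\omega y$ with $y\in W_\Psi$ and $\omega\Psi^+\subset R^+$. Conjugation by $\omega$ is an isomorphism of Coxeter groups $W_\Psi\to W_{w\Psi}$. The morphisms $\Psi\to\Psi'$ have as basis the symbols $h_w=\omega h_y$ with $w\Psi=\Psi'$, and they compose by
$$(\omega h)(\omega'h')=\omega\omega'\,(\omega'^{-1}h\omega')\,h'.$$

The *length* of $h_w$ is the number of roots of $\Psi^+$ that $w$ makes negative. For an endomorphism, let $\operatorname{tr}$ be the coefficient of $h_1$. As in any Hecke algebra, $\operatorname{tr}(h_wh_{w'})$ is $1$ if $ww'=1$ and $0$ otherwise, and $h_w^*=h_{w^{-1}}$ defines an anti-involution.

For $S\in\mathcal S$ and $\theta\in T^\vee$ put
$$\Psi=R_S\cap R_\theta,\qquad D_i(S,\theta)=\{w\in D_i\cap A_S:\ w\theta=\theta^{-1}\}.$$
The set $D_i(S,\theta)$ stabilizes $\Psi$ and is a union of cosets of $W_\Psi$. Let $W^J$ be the set of shortest representatives of $W/W_J$. Working with endomorphisms of $\Psi$, define
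$$F(S,\theta)=\operatorname{tr}\Bigg(\prod_{i=1}^r\Big(\sum_{w\in D_i(S,\theta)}h_w^2\Big)\prod_{j<k}\Big(\sum_{x\in W^{J_j}}h_xh_{x^{-1}}\Big)\Bigg),\tag{2.2}$$
and put $F(t,\theta)=F(\langle t\rangle,\theta)$. Every product in (2.2) has even total length, so $F$ is a polynomial in $z^2=(q-1)^2/q$.

### 2.3. Centralizers

Let $\dot A$ be the group of integral points of the normalizer of $T$ in the split form of $G^+$. It is an extension of $A$ by the $2$-torsion subgroup $T[2]$, and it contains the standard lift $n_\alpha$ of each reflection. Choose a lift $\dot w\in\dot A$ of each $w\in A$.

For a subgroup $S\subset T$, let $\dot A_S$ be the preimage of $A_S$. The centralizer of $S$ in $G^+$ is
$$H^+=H\dot A_S,\tag{2.3}$$
where its identity component $H$ is reductive, with maximal torus $T$ and roots $R_S$.

## 3. The character varieties and their point counts

### 3.1. Geometry

**Proposition 3.1.** *The product map defining $V$ is a submersion along $V$. Thus $V$ is smooth of pure dimension $2\delta+(r-1)\ell$.*

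*Proof.* After right translation, the image of the differential is
$$\sum_i\operatorname{Ad}(a_1^2\cdots a_{i-1}^2)(1+\operatorname{Ad}a_i)\mathfrak g+\sum_j\operatorname{Ad}(a_1^2\cdots a_r^2c_1\cdots c_{j-1})(1-\operatorname{Ad}c_j)\mathfrak g .$$
Suppose $y\ne0$ is orthogonal to it for the Killing form. Reading from left to right gives $\operatorname{Ad}(a_i)y=-y$ and $\operatorname{Ad}(c_j)y=y$. Then $\xi_k$ fixes $y$, so $y\in\operatorname{Lie}T$.

The Levi subgroup $L=C_G(y)$ contains the $c_j$ and is normalized by the $a_i$. So $a_i=l_i\dot w_i$ with $l_i\in L$ and $w_iy=-y$. The coroots of $L$ and the lattices $(1+w_i)Y$ are orthogonal to $y$. Hence their common kernel $S'\in\mathcal S^\vee$ is infinite.

Put $L_0=[L,L]\,T(S')$. Each $\dot w_i$ normalizes $L_0$ and inverts $L/L_0=T/T(S')$. Therefore $a_i^2\equiv\dot w_i^2$ modulo $L_0$, and
$$\dot w_1^2\cdots\dot w_r^2\;c_1\cdots c_{k-1}\xi_k\in L_0 .$$
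In particular $\dot w_1^2\cdots\dot w_r^2$ lies in $L\cap\dot A\subset T[2]L_0$. Each $c_j$ is $L$-conjugate to some $x_j(\xi_j)$ with $x_j\in W$. Squaring in $L/L_0$ now contradicts (G2). ∎

Embed $V$ as a closed subvariety of a $T$-module. Let $K(x)\subset X_{\mathbb R}$ be the cone spanned by the weights that occur in $x$. The limit of $\lambda(s)x$ exists exactly when $\lambda\geq0$ on $K(x)$. So $x\in V^\beta$ exactly when $\beta\in K(x)$, which is an open condition.

**Proposition 3.2.** *Let $x\in V$ have stabilizer $S\subset T$.*

1. *The group $S$ is special.*
2. *The tangent space of $V$ at $x$ is a self-dual $S$-module.*
3. *If $x\in V^\beta$, then $S$ is finite and $x$ is stable.*

*Proof.* By (2.3), $S$ has the same centralizer as the smallest special subgroup containing it. That subgroup therefore fixes $x$, which proves (1).

By Proposition 3.1, the class of the tangent space is
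$$(r-1)\mathfrak g+\sum_{j<k}(\mathfrak g-\mathfrak g^{c_j}).\tag{3.1}$$
The Killing form is nondegenerate on $\mathfrak g$ and on each $\mathfrak g^{c_j}$. This proves (2).

If $\beta\in K(x)$, then $\beta$ is trivial on the identity component of $S$, so $S$ is finite by (G1). Suppose also that $\lambda(s)x$ has a limit $x_0$ and that $\langle\beta,\lambda\rangle=0$. Then $\beta\in K(x)\cap\lambda^\perp=K(x_0)$. So $x_0$ has finite stabilizer, and $\lambda=0$. This is the numerical criterion for stability [Ki]. ∎

**Lemma 3.3.** *An element $c\in C_j$ that centralizes $S\subset T$ is $H$-conjugate to $x(\xi_j)$ for some $x\in W$. If the groups are split over $\mathbb F_q$ and $c,\xi_j$ are rational, the conjugation can be done in $H(\mathbb F_q)$.*

*Proof.* The connected center of the Levi subgroup $C_G(c)$ commutes with $S$, so it is a torus in $H$. In the rational case it is split, because $c$ is $G(\mathbb F_q)$-conjugate to $\xi_j$ by Lang's theorem. Conjugate this torus into $T$. Then $C_G(c)\supset T$, so $c\in T$, and $c$ is $W$-conjugate to $\xi_j$. ∎

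The fixed locus $V^S$ is smooth. Let $O_j$ be the $H$-class of $c_j$. Taking invariants in (3.1) gives
$$\dim_xV^S=(r-1)\dim H+\sum_{j<k}\dim O_j .\tag{3.2}$$
So its codimension at $x$ is even; call it $2\kappa_S(x)$. By self-duality, the age of $t$ at a fixed point $x$ is $\kappa_{\langle t\rangle}(x)$.

Cutting $Z$ according to stabilizers divides it into principal torus bundles. Hence $E(Z)=(uv-1)^\ell E(Z/T)$, and
$$(uv-1)^\ell E_{st}(\mathcal M)=E(\widetilde V),\qquad \widetilde V=\coprod_{t,Z}Z\times\mathbb A^{\operatorname{age}(t,Z)}.\tag{3.3}$$

### 3.2. Katz's theorem and spreading out

**Theorem 3.4** (Katz, appendix to [HRV]). *Let $\mathcal X$ be separated and of finite type over a finitely generated ring $\mathcal O\subset\mathbb C$. Suppose a polynomial $P$ satisfies $|\mathcal X(\mathbb F_q)|=P(q)$ for every homomorphism $\mathcal O\to\mathbb F_q$. Then $E(\mathcal X_{\mathbb C};u,v)=P(uv)$.*

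Let $m$ be a common multiple of the numbers of components of the members of $\mathcal S$ and $\mathcal S^\vee$. Choose $\mathcal O$ to contain $1/(2m)$, the $2m$-th roots of unity, and the coordinates of an $m$-th root in $T$ of each $\xi_j$.

Enlarge $\mathcal O$ so that $\widetilde V$ and the embedding of $V$ are defined over it. Then localize so that every specialization preserves the centralizers of the $\xi_j$, condition (G2), the nondegeneracy of the Killing form, and Proposition 3.1. The special subgroups keep their inclusions and their sets $R_S$ and $A_S$. So Proposition 3.2 and (3.2) hold in every fiber.

## 4. The case $\mathrm{SL}_2$

Before the general count, we evaluate (1.1) for $G=\mathrm{SL}_2$ and $k=1$. Here $A=W=\{1,s\}$. Both tori are $\mathbb C^\times$, with $\alpha(t)=t^2$ and $\alpha^\vee(\theta)=\theta$. The function $F$ vanishes outside four strata:

| $t$ | $\theta$ | $\chi$ | $\Psi$ | $D_i(t,\theta)$ | $F$ |
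|---|---|---|---|---|---|
| $\ne\pm1$ | $\pm1$ | $-4$ | $\varnothing$ | $\{1\}$ | $1$ |
| $\pm1$ | $\ne\pm1$ | $-4$ | $\varnothing$ | $\{s\}$ | $1$ |
| $\pm1$ | $-1$ | $2$ | $\varnothing$ | $W$ | $2^r$ |
| $\pm1$ | $1$ | $2$ | $R$ | $W$ | $(1+q)^{r-1}+(1+q^{-1})^{r-1}$ |

In the last row, $1+h_s^2$ has eigenvalues $1+q^{\pm1}$, and their weights in $\operatorname{tr}$ are their inverses. Adding up,
$$E_{st}=2(q-1)^{r-2}\Big((q^2+q)^{r-1}+(q+1)^{r-1}+(2^r-4)q^{r-1}\Big).$$
The table for $\mathrm{PGL}_2$ is obtained by exchanging $t$ with $\theta$, and $1$ with $s$. It gives the same sum.

*Remark.* For the Klein bottle the result is $2(q+1)^2$, where the factor $2$ comes from the center. This can be checked directly. The traces of $a_1$, $a_2$ and $a_1a_2$ identify the affine quotient with the surface
$$x_1x_2x_3=x_1^2+x_2^2+\operatorname{trace}(\xi_1)-2 .$$
It is the disjoint union of a two-dimensional torus and four lines, and one stable orbit lies over each point. Indeed $(q-1)^2+4q=(q+1)^2$.

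## 5. The stringy $E$-polynomial of $\mathcal M(G,D)$

Fix a homomorphism $\mathcal O\to\mathbb F_q$. The count has three steps:

1. Remove the stability condition.
2. Write the counts of the fixed loci as sums over characters of $T(\mathbb F_q)$.
3. Evaluate those sums.

The first step uses (G1) and produces the integral over $T$. The third uses (G2) and produces the integral over $T^\vee$.

### 5.1. First reduction: from stable points to fixed points

For $S\in\mathcal S$ put
$$\nu(S)=\sum_{x\in V^S(\mathbb F_q)}q^{\kappa_S(x)},$$
and let $\nu^\beta(S)$ be the part of this sum with $x\in V^\beta$. Möbius inversion defines numbers $p(S)$ by $\nu(S)=\sum_{S_1\supset S}p(S_1)$.

**Proposition 5.1.** *We have $\nu^\beta(S)=\sum p(S_1)$, summed over the finite special $S_1\supset S$. Consequently*
$$|\widetilde V(\mathbb F_q)|=\int_T\nu(\langle t\rangle)\,d\chi .\tag{5.1}$$

*Proof.* For $\lambda\in Y$, let $S_\lambda$ be the smallest special subgroup containing $S$ and the image of $\lambda$. Stabilizers are special, so the fixed locus of $\lambda$ in $V^S$ is $V^{S_\lambda}$.

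In a smooth affine variety with a $\mathbb G_m$-action, the points tending to a rational fixed point $x_0$ form an affine space. Its dimension is the number of positive tangent weights at $x_0$ [BB, He]. By self-duality, that number is $\kappa_{S_\lambda}(x_0)-\kappa_S(x_0)$ here. Hence
$$\sum_{\substack{x\in V^S(\mathbb F_q)\\ \lambda\ge0\text{ on }K(x)}}q^{\kappa_S(x)}=\nu(S_\lambda)=\sum_{\substack{S_1\supset S\\ \lambda(\mathbb G_m)\subset S_1}}p(S_1).$$

As functions of $\lambda$, both sides are combinations of indicator functions of rational cones. Apply Lemma 2.3. On the left it selects the points outside $V^\beta$. On the right, by (G1), it selects the infinite $S_1$. Subtracting from $\nu(S)$ proves the first claim.

It follows that
$$|\widetilde V(\mathbb F_q)|=\sum_t\nu^\beta(\langle t\rangle)=\sum_{S\text{ finite}}|S|\,p(S).$$
This is (5.1), by (2.1). ∎

### 5.2. Second reduction: from the group to the torus

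Fix $S\in\mathcal S$, with $H$ and $H^+$ as in (2.3). Let $U\subset H(\mathbb F_q)$ be the unipotent subgroup attached to $R_S^+$, and let $e=|U|^{-1}\sum_{u\in U}u$.

By the Bruhat decomposition, the Yokonuma algebra $e\,\mathbb C[H^+(\mathbb F_q)]\,e$ has the basis
$$b_n=q^{l(n)/2}\,ene,\qquad n\in N=T(\mathbb F_q)\dot A_S .$$
Here $l(n)$ is the number of roots of $R_S^+$ made negative by $n$. We have $b_nb_{n'}=b_{nn'}$ when the lengths add [Yo]. Let $\tau$ be the coefficient of $b_1$. It is $|U|$ times the coefficient of the identity in the group algebra.

The next two lemmas are proved in Section 6.

**Lemma 5.2.** *Summing over $a\in G_{D_i}\cap H^+(\mathbb F_q)$,*
$$\Big(\sum_a a^2\Big)e=|U|\,Q_i,\qquad\text{where }Q_i=\sum_{n\in N\cap G_{D_i}}b_n^2 .$$

For $x\in W$, define $y(x)\in W_S$ by $y(x)R_S^+=xR^+\cap R_S$.

**Lemma 5.3.** *Let $O$ run over the $H$-classes in $C_j\cap H^+$, and let $\widehat O$ be the sum of the rational points of $O$. Then*
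$$\sum_O q^{-\dim O/2}\,\widehat O\,e=P_j,\qquad\text{where }P_j=\sum_{x\in W^{J_j}}b_{x(\xi_j)}\,b_{\dot y(x)}\,b_{\dot y(x)^{-1}} .$$

The number of points of $V^S(\mathbb F_q)$ with $c_j\in O_j$ is the coefficient of the identity in
$$\prod_i\Big(\sum_a a^2\Big)\cdot\prod_j\widehat O_j\cdot\xi_k .$$
All factors but the last commute with $U$. Every element of $\xi_kU$ is $U$-conjugate to $\xi_k$, because $\xi_k$ is regular. We may therefore replace $\xi_k$ by $\xi_ke$.

By (3.2), the weight of such a point is $q^{\kappa_S(x)}=q^\delta|U|^{1-r}\prod_jq^{-\dim O_j/2}$. The two lemmas now give
$$\nu(S)=q^\delta\,\tau(Q_1\cdots Q_rP_1\cdots P_{k-1}b_{\xi_k}).$$

A generator of $\mathbb F_q^\times$ identifies the characters $\theta$ of $T(\mathbb F_q)=Y\otimes\mathbb F_q^\times$ with the $(q-1)$-torsion of $T^\vee$. Let $e_\theta$ be the corresponding idempotents, so that $b_te_\theta=\theta(t)e_\theta$ and $\sum e_\theta=e$. Since $b_{\dot wt}^2=b_{\dot w}^2\,b_{w^{-1}(t)t}$,
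$$\sum_{t\in T(\mathbb F_q)}b_{\dot wt}^2\,e_\theta=\begin{cases}(q-1)^\ell\, b_{\dot w}^2e_\theta&\text{if }w\theta=\theta^{-1},\\0&\text{otherwise.}\end{cases}$$
In the first case $b_{\dot w}^2$ commutes with $e_\theta$. So does every $b_{\dot y}b_{\dot y^{-1}}$.

Write $\xi_x=x_1(\xi_1)\cdots x_{k-1}(\xi_{k-1})\xi_k$ and $y_j=y(x_j)$. We obtain
$$\nu(S)=q^\delta(q-1)^{r\ell}\sum_\theta\ \sum_{w_i\in D_i(S,\theta)}\ \sum_{x_j\in W^{J_j}}\theta(\xi_x)\,\tau\Big(\prod_ib_{\dot w_i}^2\prod_jb_{\dot y_j}b_{\dot y_j^{-1}}\cdot e_\theta\Big).\tag{5.2}$$

### 5.3. Third reduction: from character sums to Euler characteristics

The following is a form of the comparison between principal series and Hecke algebras [HL]. We prove it in Section 6.

**Lemma 5.4.** *Let $n_1,\dots,n_s\in\dot A_S$, and let $\Psi\subset R_S$ be a subsystem. Denote images in $A$ by a bar. There are polynomials $f_n(\Psi)\in\mathbb Z[z]$, for $n\in\dot A_S$, such that*
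$$h_{\bar n_1}\cdots h_{\bar n_s}=\sum_nf_n(\Psi)\,h_{\bar n},\qquad b_{n_1}\cdots b_{n_s}e_\theta=\sum_nf_n(\Psi)\,b_ne_\theta .$$
*The first identity has source $\Psi$. The second holds for every $\theta$ with $R_S\cap R_\theta=\Psi$.*

**Lemma 5.5.** *If $g(\theta)$ depends only on $\langle\theta\rangle$, and $\epsilon\in T[2]$, then*
$$\sum_{\theta^{q-1}=1}\theta(\xi_x\epsilon)\,g(\theta)=\int_{T^\vee}g\,d\chi .$$

*Proof.* By Möbius inversion we may take $g=\mathbf 1_{S'}$ with $S'\in\mathcal S^\vee$. The characters lying in $S'$ form the annihilator of a subgroup of $T(S')(\mathbb F_q)$. If $S'$ is infinite, then $\xi_x\epsilon\notin T(S')$ by (G2), and the sum vanishes.

If $S'$ is finite, it is killed by $m$, which divides $q-1$. By the choice of $\mathcal O$, the element $\xi_x\epsilon$ is an $m$-th power in $T(\mathbb F_q)$. So the sum is $|S'|$. ∎

### 5.4. Assembling the count

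For $n\in\dot A_S$, the value $\tau(b_ne_\theta)$ is $(q-1)^{-\ell}\theta(n)$ if $n\in T[2]$, and zero otherwise. By Lemma 5.4, the value of $\tau$ in (5.2) is therefore
$$(q-1)^{-\ell}\sum_{\epsilon\in T[2]}\theta(\epsilon)f_\epsilon(\Psi),\qquad\Psi=R_S\cap R_\theta .$$

Both $\Psi$ and the conditions $w_i\theta=\theta^{-1}$ depend only on $\langle\theta\rangle$. So Lemma 5.5 applies for each fixed $w_i$, $x_j$ and $\epsilon$. By the first identity of Lemma 5.4,
$$\sum_{\epsilon\in T[2]}f_\epsilon(\Psi)=\operatorname{tr}\Big(\prod_ih_{w_i}^2\prod_jh_{y_j}h_{y_j^{-1}}\Big).$$

Finally, $y(x)^{-1}x$ maps $R^+\cap x^{-1}R_S$ onto $R_S^+$, so it has length zero on $x^{-1}\Psi$. Hence $h_{y(x)}h_{y(x)^{-1}}=h_xh_{x^{-1}}$ as endomorphisms of $\Psi$. We conclude that
$$\nu(S)=q^\delta(q-1)^{(r-1)\ell}\int_{T^\vee}F(S,\theta)\,d\chi .\tag{5.3}$$

### 5.5. Proofs of the theorems

*Proof of Theorem 1.2.* By (5.1) and (5.3),
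$$|\widetilde V(\mathbb F_q)|=q^\delta(q-1)^{(r-1)\ell}\int_{T\times T^\vee}F\,d\chi$$
for every homomorphism $\mathcal O\to\mathbb F_q$. The right side is a fixed Laurent polynomial. It takes integer values at arbitrarily large $q$, so it is a polynomial. Apply Theorem 3.4 and (3.3). ∎

One more identity is needed. It is also proved in Section 6.

**Lemma 5.6.** *Let $B$ be a union of $W_\Psi$-cosets in the stabilizer of $\Psi$ in $A$. Then*
$$\sum_{w\in B}h_w^2=\sum_{w\in-B}h_w^2 .$$

*Proof of Theorem 1.1.* The numbers $\delta$ and $\ell$ agree on the two sides, and $\alpha\mapsto\alpha^\vee$ identifies the categories of §2.2. For $(G^\vee,-D)$, the subsystem at the point $(\theta,t)$ is $(R_t\cap R_\theta)^\vee$. The sets in (2.2) are
$$\{w\in-D_i:\ w\theta=\theta,\ wt=t^{-1}\}=-\{w\in D_i:\ wt=t,\ w\theta=\theta^{-1}\}.$$
By Lemma 5.6, the integrand for $(G^\vee,-D)$ at $(\theta,t)$ equals the integrand for $(G,D)$ at $(t,\theta)$. ∎

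### 5.6. Corollaries

*Proof of Corollary 1.3.* Part (1) holds because $z^2$ is invariant under $q\mapsto1/q$. For (3), put $z=0$; then the $h_w$ multiply as group elements.

For (2), expand (2.2) and rotate a term into the form $\operatorname{tr}(h_{w_i}\Pi h_{w_i})$. This is the coefficient of $h_{w_i^{-1}}$ in $\Pi h_{w_i}$. Its degree in $z$ is at most the total length of the factors of $\Pi$, which is at most $2\delta$.

This bound holds for every $i$, and $r\ge2$. So degree $2\delta$ requires that $\Psi=R$, that each $w_i$ is longest in $D_i$, and that each $x_j$ is longest in $W^{J_j}$. In that case each simple reflection in $\Pi$ must contribute its factor $z$. The coefficient of $z^{2\delta}$ in $\Pi h_{w_1}$ is then $h_w$, where $w$ is longest in $D_2^2\cdots D_r^2D_1=D_1^{-1}$. Thus $w=w_1^{-1}$, and the term is monic.

The coefficient of $q^d$ in (1.1) therefore counts the pairs of central elements $(t,\theta)$ such that every $D_i$ fixes $t$ and inverts $\theta$.

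In the definition of $E_{st}$, only fixed loci of codimension zero reach degree $d$. By (3.2), these come from the central $t$ fixed by every $D_i$. Each such $t$ acts trivially, so it contributes the number of components of $\mathcal M$. Comparing the two counts proves (2). ∎

*Proof of Corollary 1.4.* Let $T_1\to T_0$ be the triple cover between the diagonal tori of $\mathrm{SL}_3$ and $\mathrm{PGL}_3$. Formula (2.2) makes sense with $t$ and $\theta$ in either torus. Put $I=\int_{T_1\times T_1}F\,d\chi$.

A point of $T_0$ has the same stabilizer in $W$ as its lifts, with two exceptions: the classes of $\operatorname{diag}(1,\zeta,\zeta^2)$, where $\zeta$ has order three. At these, $\Psi=\varnothing$ and $F$ counts tuples with $\prod w_i^2=1$.

An exceptional $t$ is fixed by the alternating group, while its lifts have trivial stabilizer. This gives $3^{r-1}-1$ additional tuples. Each contains a $3$-cycle, and a $3$-cycle inverts only the identity of $T_1$. Hence
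$$\int_{T_0\times T_1}F\,d\chi=\tfrac13I+2(3^{r-1}-1).$$

If $w$ inverts $\theta\in T_0$, it inverts exactly one lift of $\theta$. For non-exceptional $\theta$ this lift does not depend on $w$, so $F(t,\theta)$ is the sum of its values at the three lifts.

An exceptional $\theta$ is inverted by the three transpositions, and each inverts a different lift. The additional tuples are the $3^r-3$ nonconstant tuples of transpositions. Each has three common fixed points in $T_1$. Hence
$$\int_{T_1\times T_0}F\,d\chi=I+6(3^r-3).$$

Subtracting and using (1.1) gives the stated identity. By the previous proof the leading coefficients are $3$ and $1$, so the polynomials are not proportional. ∎

## 6. The remaining calculations

### 6.1. The squares

*Proof of Lemma 5.2.* For $u\in U$, the substitution $a\mapsto au^{-1}$ gives $\sum aua=(\sum a^2)u^{-1}$. Averaging over $U$ gives $\sum aea=(\sum a^2)e$. Since $\sum a^2$ commutes with $e$, multiplying on both sides by $e$ yields
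$$\Big(\sum_a a^2\Big)e=\sum_a(eae)^2 .$$
The double coset $UnU$ has $|U|q^{l(n)}$ elements, so it contributes $|U|b_n^2$. ∎

### 6.2. The classes

*Proof of Lemma 5.3.* Drop the index $j$. Choose a dominant $\lambda\in Y$ with centralizer $L_J$. For $x\in W^J$,
$$xR^+=\{\alpha\in R:\langle\alpha,x\lambda\rangle>0\}\cup\{\alpha\in R^+:\langle\alpha,x\lambda\rangle=0\}.\tag{6.1}$$

By Lemma 3.3, the classes $O$ correspond to the $W_S$-orbits in $W\xi$. In one orbit choose $\eta=x_0(\xi)$ with $x_0\lambda$ dominant for $R_S^+$. Let $P=MU_P$ be the standard parabolic subgroup of $H(\mathbb F_q)$ defined by $x_0\lambda$. Then $M$ is the centralizer of $\eta$, the $P$-class of $\eta$ is $\eta U_P$, and $|U_P|=q^{\dim O/2}$.

Let $e_P$ be the idempotent of $U_P$. The Bruhat decomposition of $H(\mathbb F_q)/P$ gives
$$\widehat Oe=e\widehat Oe=|U_P|\sum_yq^{l(y)}\,e\dot y\,\eta e_P\,\dot y^{-1}e,$$
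where $y$ runs over the shortest representatives of $W_S/W_M$. Since $\dot y(U\cap M)\dot y^{-1}\subset U$, we may replace $e_P$ by $e$. The summand becomes $b_{y(\eta)}b_{\dot y}b_{\dot y^{-1}}$.

Let $x\in W^J$ satisfy $x(\xi)=y(\eta)$, so that $x\lambda=yx_0\lambda$. Then $yR_S^+$ is given by the right side of (6.1) with $R$ replaced by $R_S$. Hence $y=y(x)$. Summing over the orbits proves the lemma. ∎

### 6.3. The straightening

*Proof of Lemma 5.4.* Let $\alpha$ be a simple root of $R_S^+$, and put $\sigma=n_\alpha$. Let $\varepsilon_\alpha$ be the average of the $b_{\alpha^\vee(a)}$ over $a\in\mathbb F_q^\times$.

The nontrivial elements of the root group $U_{-\alpha}$ lie in the double cosets $U\alpha^\vee(a)\sigma U$, one for each $a$. Thus
$$b_\sigma b_{\sigma^{-1}}=\sum_{u\in U_{-\alpha}}eue=e+z\,\varepsilon_\alpha b_\sigma .$$

Let $n\in\dot A_S$ have image $w$. If $w^{-1}\alpha>0$, then $b_\sigma b_n=b_{\sigma n}$. Otherwise $b_n=b_{\sigma^{-1}}b_{\sigma n}$, and $\sigma^2=\alpha^\vee(-1)$ gives
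$$b_\sigma b_n=b_{\sigma n}+z\varepsilon_\alpha b_n .$$
Moreover $\varepsilon_\alpha b_ne_\theta$ equals $b_ne_\theta$ if $w^{-1}\alpha\in R_\theta$, and is zero otherwise. In all cases, therefore,
$$b_\sigma b_ne_\theta=b_{\sigma n}e_\theta+\iota z\,b_ne_\theta,\tag{6.2}$$
where $\iota=1$ if $w^{-1}\alpha\in-\Psi^+$, and $\iota=0$ otherwise.

Morphisms with source $\Psi$ obey the same rule:
$$h_{s_\alpha}h_w=h_{s_\alpha w}+\iota z\,h_w .\tag{6.3}$$
Indeed, $\alpha$ is the only root of $R_S^+$ that $s_\alpha$ makes negative. So $s_\alpha$ has length zero on $w\Psi$ if $\alpha\notin w\Psi$, and it is a simple reflection of $w\Psi$ otherwise.

Elements preserving $R_S^+$ multiply basis elements as in the group, on both sides. Write each $n_i$ as a reduced product of elements $n_\alpha$ followed by one such element. By (6.2) and (6.3), this factors $b_{n_i}$ and $h_{\bar n_i}$ in the same way. Expanding from right to left then produces the same coefficients on both sides, and they depend on $\theta$ only through $\Psi$. ∎

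### 6.4. The sign

*Proof of Lemma 5.6.* The endomorphism $c=h_{-1}$ of $\Psi$ is invertible and satisfies $c^*=c$. It is also central. It commutes with the elements of length zero, and for a simple reflection $s$ we have $c=h_sh_{-s}=h_{-s}h_s$.

The $h_w$ are orthonormal for the form $(a,b)=\operatorname{tr}(ab^*)$. Multiplication by $c$ or by $c^{-1}$ carries the span of $\{h_w:w\in B\}$ onto the span of $\{h_w:w\in-B\}$. Hence $(ch_w)_{w\in B}$ and $(c^{-1}h_w)_{w\in B}$ are dual bases of the second span.

The sum of the products of corresponding elements in a pair of dual bases does not depend on the pair. Therefore
$$\sum_{w\in-B}h_w^2=\sum_{w\in B}(ch_w)(c^{-1}h_w)=\sum_{w\in B}h_w^2 .\qquad∎$$
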